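\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Sbar}{\overline{\Sigma}_{\vec e}}
\newcommand{\ec}{\vec e(c)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
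\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\title{Gorenstein splitting loci via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin determined which splitting loci in the stack of vector bundles on $\bP^1$ are Gorenstein or $\Q$-Gorenstein, and found their indices. We give a short proof of this theorem, in any characteristic. It compares the weights with which the automorphisms of a split bundle act on two things: the determinant of the normal bundle of the splitting locus, and an arbitrary line bundle on the splitting locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, and write $\cB=\cB_{r,d}$ for the moduli stack of vector bundles of rank $r$ and degree $d$ on $\bP^1_k$. Its points are the bundles $\cO(\vec e)=\cO(e_1)\oplus\dots\oplus\cO(e_r)$ with $e_1\le\dots\le e_r$ and $\sum e_p=d$. Each determines a stratum $\Sigma_{\vec e}\subseteq\cB$, whose reduced closure $\Sbar$ is called a \emph{splitting locus}. Splitting loci are normal and Cohen--Macaulay by a theorem of Larson, Larson and Vogt \cite{LLV}. Building on this, Lin \cite{Lin} decided which of them are Gorenstein or $\Q$-Gorenstein. The purpose of this paper is to give a simpler proof of Lin's theorem.

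We use the terminology of \cite{Lin}, in which exponents denote repeated entries. A tuple $(c^s,(c+t)^s,\dots,(c+nt)^s)$ is a \emph{block arithmetic progression} of difference $t$, and an \emph{arithmetic progression} when $s=1$. A tuple of length one is assigned difference $0$. A tuple is \emph{contiguous} if it has the form $(c^{s},(c+1)^{s'},(c+2)^{s},(c+3)^{s'},\dots)$ with $s,s'\ge1$. A normal Cohen--Macaulay scheme is \emph{$N$-Gorenstein} if the reflexive power $\omega^{[N]}=(\omega^{\otimes N})^{\vee\vee}$ is invertible, that is, if $N$ times the canonical class is Cartier. It is \emph{$\Q$-Gorenstein} if this holds for some $N\ge 1$, and it is Gorenstein exactly when this holds for $N=1$. For stacks these conditions are tested on smooth charts.

\begin{theorem}[Lin]\label{thm:main}
The stack $\Sbar$ is Gorenstein exactly when $\vec e$ is contiguous or is a block arithmetic progression of difference $0$, $1$ or $2$. It is $\Q$-Gorenstein without being Gorenstein exactly when $\vec e$ is an arithmetic progression of difference $t\ge3$. The least $N$ for which it is then $N$-Gorenstein is $t$ for odd $t$, and $t/2$ for even $t$.
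\end{theorem}

Our proof uses one invariant. Let $\cL$ be a line bundle on a locally closed substack $Y\subseteq\cB$. The automorphisms of a point of $Y$ act on the fiber of $\cL$ at that point. We say that $\cL$ has \emph{weight function} $w\colon\Z\to\Z$ if, for every point $\cO(\vec f)$ of $Y$ and every $p$, scaling the summand $\cO(f_p)$ by $\lambda\in\Gm$ acts on the fiber by $\lambda^{w(f_p)}$. Only the values of $w$ on the entries of such $\vec f$ matter.

Let $Z\subseteq\Sbar$ be the union of $\Sigma_{\vec e}$ and the strata of codimension one in $\Sbar$. It is a smooth open substack of $\Sbar$. Let $\cK$ be the determinant of its normal bundle in $\cB$. By adjunction, $\Sbar$ is $N$-Gorenstein if and only if $\cK^{\otimes N}$ extends to a line bundle on $\Sbar$. We decide this with the following two statements. Put
\[
\delta(a)=\delta_{\vec e}(a)=\sum_{q=1}^r\sgn(a-e_q),\qquad a\in\Z .
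\]

\begin{proposition}\label{prop:canonical}
The line bundle $\cK$ has weight function $a\mapsto d-ra+\delta(a)$.
\end{proposition}

\begin{proposition}\label{prop:affine}
Each function $a\mapsto A+Ba$ with $A,B\in\Z$ is a weight function of a line bundle on $\Sbar$. If $r\ge3$, every line bundle on $\Sbar$ has a weight function of this form.
\end{proposition}

Let $S\subset\Z$ be the set of all entries of the splitting types occurring in $Z$. Since weights determine line bundles on $Z$, we obtain a numerical criterion. Theorem~\ref{thm:main} follows from it in a few lines.

\begin{theorem}\label{thm:criterion}
The stack $\Sbar$ is $N$-Gorenstein if and only if there are integers $A,B$ such that $N\delta(a)=A+Ba$ for all $a\in S$.
\end{theorem}

\begin{example}
The set $S$ can be read off from Lemma~\ref{lem:divisors}.
\begin{enumerate}
\item For $\vec e=(0,0,2,2)$, the values of $\delta$ on $S=\{-1,\dots,3\}$ are $-4,-2,0,2,4$. This locus is Gorenstein.
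\item For $\vec e=(0,0,3,3)$, the values on $S=\{-1,\dots,4\}$ are $-4,-2,0,0,2,4$. This locus is not $\Q$-Gorenstein.
\item For $\vec e=(0,3,6)$, the values on $S=\{0,3,6\}$ are $-2,0,2$. The slope is $2/3$, so this locus is $N$-Gorenstein exactly when $3\mid N$.
\end{enumerate}
\end{example}

\begin{remark}
\begin{enumerate}
\item The only earlier proof known to us is the one in \cite{Lin}. It computes the class group of $\Sbar$, the class groups of its preimages in certain extension spaces, and the canonical class in these groups. This requires a resolution by flag Quot schemes and its deformation theory, Grothendieck--Riemann--Roch, and the irreducibility of a divisor of surjections with unbalanced kernel. None of these is needed here. Both proofs start from the normality and Cohen--Macaulayness proved in \cite{LLV}.
\item We use no result of \cite{Lin}, but we take from it the idea of working on $Z$. The numbers $d-re_p+\delta(e_p)$ are coefficients in Lin's formula for the canonical class, and Lin's proof also ends by comparing the differences of $\delta$ with those of $\vec e$. The list of codimension one strata, which we reprove, comes from the proof of \cite[Proposition 9.1]{LLV}. The description of rank two splitting loci is due to Eisenbud and Schreyer \cite{ES}, and their canonical classes are computed in \cite{CMSV}. We need only the simplest case, and we derive it directly.
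\item Comparing the canonical class with line bundles from the ambient space is also how Woo and Yong \cite{WY} treat Schubert varieties. Comparing weights at two points by means of an invariant curve is a standard technique, familiar from \cite{GKM}. For the line bundles on $\cB$ itself, see \cite{Lar23}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

We recall some standard facts; see \cite[Chapter 14]{EH} and \cite{Lar21}. The stack $\cB$ is smooth. Its tangent space at $E$, meaning the space of first-order deformations, is $T_E\cB=H^1\cEnd(E)$, and $\Aut(E)$ acts on it by conjugation. The stratum $\Sigma_{\vec f}$ is the classifying stack of $\Aut\cO(\vec f)$. It is smooth, and its codimension in $\cB$ is
\[
u(\vec f)=h^1\cEnd(\cO(\vec f))=\sum_{p<q}\phi(f_q-f_p),\qquad\text{where }\phi(n)=\max(|n|-1,0).
\]
It lies in $\Sbar$ if and only if $\vec f\le\vec e$ in the dominance order, that is, $f_1+\dots+f_j\le e_1+\dots+e_j$ for all $j$. Finally, every $\Sbar$ is normal and Cohen--Macaulay, in all characteristics \cite[Corollary 1.3 and Remark 1]{LLV}.

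\subsection{Elementary Degenerations}\label{sec:moves}

A \emph{move} replaces two entries $a\le b$ of a splitting type by $a-1$ and $b+1$. We have $\vec f\le\vec e$ if and only if $\vec f$ is obtained from $\vec e$ by a sequence of moves \cite[Chapter I, (1.16)]{Mac}.

Each move is realized by a family. If $x,y$ are coordinates on $\bP^1$, the forms $x$ and $y^{b-a+1}$ define a nonsplit extension
\[
0\to\cO(a-1)\to\cO(a)\oplus\cO(b)\to\cO(b+1)\to0 .
\]
Multiply its class $\xi$ by the coordinate of $\bA^1$, and add the remaining summands as constant direct summands. We call the result the \emph{family of the move}. It has the old splitting type over $\bA^1\setminus\{0\}$ and the new one over $0$. Its Kodaira--Spencer class at $0$ spans the line through $\xi\in H^1\cHom(\cO(b+1),\cO(a-1))$.

Let $m(a)$ be the number of times the integer $a$ occurs in $\vec e$, and put
\[
C=\{c\in\Z : m(c)\ge2,\ m(c-1)=m(c+1)=0\}.
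\]
For $c\in C$, let $\ec$ be the result of applying the move $(c,c)\mapsto(c-1,c+1)$ to $\vec e$.

\begin{lemma}\label{lem:divisors}
The strata of codimension one in $\Sbar$ are the $D_c=\Sigma_{\ec}$ for $c\in C$. Hence $S=\{e_1,\dots,e_r\}\cup\{c\pm1: c\in C\}$.
\end{lemma}

\begin{proof}
Consider the change in $u$ under a move on $a\le b$. The moved pair contributes $\phi(b-a+2)-\phi(b-a)$, which is $1$ if $a=b$ and $2$ otherwise. Each other entry $n$ contributes
\[
\phi(a-1-n)+\phi(b+1-n)-\phi(a-n)-\phi(b-n).
\]
This is nonnegative because $\phi$ is convex. When $a=b$, it is positive exactly for $n=a\pm1$. So every move raises $u$, and it raises $u$ by exactly one if and only if $a=b$ and neither $a-1$ nor $a+1$ is an entry.
\end{proof}

The substack $Z=\Sigma_{\vec e}\cup\bigcup_{c\in C}D_c$ is the locus in $\Sbar$ where $u\le u(\vec e)+1$. It is therefore open, its complement has codimension at least two, and the $D_c$ are disjoint prime divisors in it. By normality, the singular locus of $\Sbar$ is a union of strata of codimension at least two. So $Z$ is smooth.

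\subsection{Reduction to an Extension Problem}

\begin{lemma}\label{lem:extend}
The stack $\Sbar$ is $N$-Gorenstein if and only if $\cK^{\otimes N}$ is the restriction of a line bundle on $\Sbar$.
\end{lemma}

\begin{proof}
Let $j\colon Z\to\Sbar$ be the inclusion. Take a smooth map $U\to\cB$ from a scheme, and let $X^\circ\subseteq X\subseteq U$ be the preimages of $Z\subseteq\Sbar$. Adjunction gives $\omega_{X^\circ}=\omega_U|_{X^\circ}\otimes\cK|_{X^\circ}$. As $X$ is normal and $X\setminus X^\circ$ has codimension at least two, a reflexive sheaf on $X$ is the pushforward of its restriction to $X^\circ$. Since $j_*$ commutes with flat base change, we get
\[
\omega_X^{[N]}\cong\omega_U^{\otimes N}|_X\otimes(j_*\cK^{\otimes N})|_X .
\]
Thus $\Sbar$ is $N$-Gorenstein if and only if $j_*\cK^{\otimes N}$ is invertible. This sheaf extends $\cK^{\otimes N}$, and by normality any line bundle extending $\cK^{\otimes N}$ is isomorphic to it.
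\end{proof}

\section{Some weight calculations}

Given a decomposition $E=F\oplus G$, let $\Gm$ act on $E$ by scaling $F$ and fixing $G$. If $V$ is a finite-dimensional representation of $\Aut(E)$, the \emph{weight of $F$ on $V$} is the weight of this $\Gm$ on $\det V$. It is additive for exact sequences in $V$ and for direct sum decompositions of $F$.

\subsection{The Weights of the Normal Bundle}

Let $Y\subseteq\cB$ be a smooth locally closed substack containing $E=\cO(\vec f)$. Evaluating the equations of $Y$ on first-order deformations gives an $\Aut(E)$-equivariant map from $T_E\cB$ to the fiber at $E$ of the normal bundle of $Y$. On a smooth chart one sees that this map is onto, with kernel $T_EY$. In particular,
\begin{equation}\label{eq:tangent}
\dim T_EY=u(\vec f)-\codim Y .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:canonical}]
Let $E=\cO(\vec f)$ be a point of $Z$, and let $a=f_p$. The fiber of $\cK$ at $E$ is $\det(T_E\cB/T_EZ)$. For $q\ne p$, scaling $\cO(f_p)$ acts with weight $1$ on each vector of $H^1\cHom(\cO(f_q),\cO(f_p))$, and with weight $-1$ on each vector of $H^1\cHom(\cO(f_p),\cO(f_q))$. It fixes the other summands of $H^1\cEnd(E)$. Since $h^1\cO(n)-h^1\cO(-n)=-n+\sgn(n)$, the weight of $\cO(f_p)$ on $T_E\cB$ is
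\begin{equation}\label{eq:ambient}
\sum_{q=1}^r\bigl(f_q-a+\sgn(a-f_q)\bigr)=d-ra+\delta_{\vec f}(a).
\end{equation}
If $\vec f=\vec e$, then $T_EZ=0$ by \eqref{eq:tangent}, and we are done.

If $\vec f=\ec$, then $T_EZ$ is a line by \eqref{eq:tangent}. The family of the move from $\vec e$ to $\ec$ lies in $Z$, so
\begin{equation}\label{eq:line}
T_EZ=H^1\cHom(\cO(c+1),\cO(c-1)).
\end{equation}
The entries $c-1$ and $c+1$ each occur once in $\ec$. So the weight of $\cO(f_p)$ on this line is $1$ for $a=c-1$, is $-1$ for $a=c+1$, and is $0$ otherwise. In every case it equals
\[
\sgn(a-c+1)+\sgn(a-c-1)-2\sgn(a-c)=\delta_{\ec}(a)-\delta_{\vec e}(a).
\]
Subtracting this from \eqref{eq:ambient} leaves $d-ra+\delta_{\vec e}(a)$.
\end{proof}

\begin{lemma}\label{lem:determine}
Two line bundles on $Z$ whose weight functions agree on $S$ are isomorphic.
\end{lemma}

\begin{proof}
It suffices to show that a line bundle $\cL$ with weight function $0$ is trivial. Its restriction to $\Sigma_{\vec e}$ is given by a character of $\Aut\cO(\vec e)$ that is trivial on the diagonal torus. This group is an extension of $\prod_a GL_{m(a)}$ by a unipotent group, so the character is trivial. A trivialization over $\Sigma_{\vec e}$ is a rational section of $\cL$ on the smooth stack $Z$. Hence $\cL\cong\cO_Z(\sum_{c\in C}n_cD_c)$ for some integers $n_c$.

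Let $E=\cO(\ec)$. This point lies on $D_c$ and on none of the other divisors, and $T_ED_c=0$ by \eqref{eq:tangent}. So the fiber of $\cO_Z(D_c)$ at $E$ is $T_EZ$, and the fiber of $\cL$ is $(T_EZ)^{\otimes n_c}$. By \eqref{eq:line}, the weight of $\cO(c-1)$ on it is $n_c$. Therefore $n_c=0$.
\end{proof}

\subsection{Line Bundles on \texorpdfstring{$\Sbar$}{Splitting Loci}}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
Let $\cE$ be the universal bundle on $\cB\times\bP^1$, and let $\pi$ be the projection to $\cB$. The line bundle $\det\cE|_{\cB\times\{\infty\}}$ has weight function $1$. The determinant of cohomology $\det R\pi_*\cE(-1)$ has fiber $\det H^0(E(-1))\otimes\det H^1(E(-1))^\vee$ at $E$, so it has weight function $a\mapsto\chi(\cO(a-1))=a$. Tensor products of powers of these two bundles prove the first assertion.

Now let $r\ge3$, and let $\cL$ be a line bundle on $\Sbar$. We use the following observation twice.
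\begin{itemize}
\item[$(*)$] \emph{If $F\oplus G$ is a point of $\Sbar$, the weight of $F$ on the fiber of $\cL$ does not change when a move is applied within $F$ or within $G$.}
\end{itemize}
Indeed, the family of such a move is a direct sum $\mathcal F\oplus\mathcal G$, and it defines a map $\bA^1\to\Sbar$. Scaling $\mathcal F$ gives a fiberwise action of $\Gm$ on the pullback of $\cL$. The weight of this action is constant because $\bA^1$ is connected.

Suppose that $\cO(a)\oplus G$ is a point of $\Sbar$. For every sufficiently large $M$, the type $((-M)^{r-2},\,d-a+(r-2)M)$ lies below that of $G$, so it is reached from $G$ by moves. Any two choices of $G$ can thus be moved to the same bundle. By $(*)$, the weight of $\cO(a)$ on the fiber of $\cL$ is an integer $w(a)$ that does not depend on $G$.

For any integer $a$ and every sufficiently large $M$, the tuple
\[
\bigl((-M)^{r-2},\ a,\ d-a+(r-2)M\bigr)
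\]
is nondecreasing and lies below $\vec e$, because $r\geq 3$. So $w$ is defined on all of $\Z$, and it is a weight function of $\cL$. Now apply $(*)$ to the summand $F=\cO(-M)\oplus\cO(a)$ of this bundle and the move within $F$. We get $w(-M)+w(a)=w(-M-1)+w(a+1)$, that is,
\[
w(a+1)-w(a)=w(-M)-w(-M-1).
\]
The same $M$ can be used for any two values of $a$. Hence $w(a+1)-w(a)$ is a constant integer $B$, and $w(a)=w(0)+Ba$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

By Proposition~\ref{prop:canonical}, the bundle $\cK^{\otimes N}$ has weight function $a\mapsto Nd-Nra+N\delta(a)$. So the condition in the theorem says that this function agrees on $S$ with an affine function with integer coefficients.

If the condition holds, Proposition~\ref{prop:affine} provides a line bundle on $\Sbar$ with that affine weight function. It restricts to $\cK^{\otimes N}$ by Lemma~\ref{lem:determine}, so $\Sbar$ is $N$-Gorenstein by Lemma~\ref{lem:extend}.

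Conversely, suppose that $\Sbar$ is $N$-Gorenstein. For $r\ge3$, the condition follows from Lemma~\ref{lem:extend} and Proposition~\ref{prop:affine}. For $r=1$ it holds because $S$ has one element. For $r=2$ we may twist so that $\vec e=(0,t)$. If $t=0$, then $\delta(a)=2a$ on $S=\{-1,0,1\}$. If $t\ge1$, then $S=\{0,t\}$ and $\delta(t)-\delta(0)=2$, so we must show that $t\mid 2N$.

Consider the universal extension over the affine space
\[
U=\Ext^1(\cO(t+1),\cO(-1))=H^0(\cO(t))^\vee .
\]
Its Kodaira--Spencer map at $0$ is an isomorphism, so $U\to\cB$ is smooth near $0$. The bundle $E_\xi$ with class $\xi\in U$ lies in $\Sbar$ if and only if $H^0(E_\xi(-t))\ne0$. Equivalently, the coboundary map
\[
H^0(\cO(1))\to H^1(\cO(-t-1))=H^0(\cO(t-1))^\vee,\qquad \ell\mapsto\bigl(g\mapsto\xi(\ell g)\bigr),
\]
has nonzero kernel. This says that $\xi$ kills all forms vanishing at some point of $\bP^1$, so that $\xi$ is a multiple of evaluation at that point. Near $0$ the preimage of $\Sbar$ is reduced, so it coincides there with the cone over the rational normal curve of degree $t$.

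The local class group of this cone at its vertex is $\Pic(\bP^1)/\langle\cO(t)\rangle=\Z/t$ \cite[Exercise II.6.3]{Har}. The punctured cone is a $\Gm$-torsor over $\bP^1$, so its canonical bundle is the pullback of $\cO(-2)$. Hence being $N$-Gorenstein forces $t\mid2N$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We apply Theorem~\ref{thm:criterion}. For $r=1$ it shows that $\Sbar$ is Gorenstein, so let $r\ge2$. If $a<b$ are integers with no entry of $\vec e$ strictly between them, then
\begin{equation}\label{eq:step}
\delta(b)-\delta(a)=m(a)+m(b).
\end{equation}

\emph{Suppose first that the entries of $\vec e$ are distinct.} Then $S=\{e_1,\dots,e_r\}$ and $\delta(e_{p+1})-\delta(e_p)=2$ for all $p<r$. So $\Sbar$ is $N$-Gorenstein if and only if $\vec e$ is an arithmetic progression whose difference $t$ divides $2N$. The least such $N$ is $t/\gcd(t,2)$, which is $1$ exactly for $t=1,2$. A contiguous tuple with distinct entries is an arithmetic progression of difference $1$, so the theorem holds in this case.

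\emph{Now suppose that some entry is repeated.} Assume that $\Sbar$ is $\Q$-Gorenstein, so that $\delta$ is affine on $S$ with some slope $\sigma\in\Q$. Whenever $m(c)\ge2$, some neighbor $c'=c\pm1$ lies in $S$ by Lemma~\ref{lem:divisors}, and \eqref{eq:step} gives $\sigma=m(c)+m(c')\geq m(c)$. Hence $\sigma\ge2$, and $m(a)\le\sigma$ for every $a$. For consecutive distinct entries $a<b$ of $\vec e$, we therefore have
\[
\sigma(b-a)=m(a)+m(b)\le2\sigma .
\]
This leaves two kinds of gap:
\begin{enumerate}
\item $b=a+1$ and $m(a)+m(b)=\sigma$, so that $m(a),m(b)<\sigma$;
\item $b=a+2$ and $m(a)=m(b)=\sigma$.
\end{enumerate}
Gaps of different kinds cannot share an endpoint, so all gaps are of the same kind. In case (1) the tuple $\vec e$ is contiguous, and in case (2) it is a block arithmetic progression of difference $2$. If there are no gaps, it is a block arithmetic progression of difference $0$.

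It remains to check that all the listed tuples with a repeated entry are Gorenstein. Block arithmetic progressions of difference $1$ are contiguous. If $\vec e$ is contiguous and not constant, then $S=[e_1,e_r]\cap\Z$. If $\vec e$ is constant or is a block arithmetic progression of difference $2$, then $S=[e_1-1,e_r+1]\cap\Z$. In each case $S$ is an interval of integers along which $m$ alternates between two values, possibly equal. By \eqref{eq:step}, $\delta$ is affine on $S$ with integer slope, so $\Sbar$ is Gorenstein. \qed

\end{document}
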